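\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\W}{\mathcal W}
\newcommand{\Ex}{\mathcal E}
\newcommand{\avint}{-\hspace{-1.05em}\int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A polynomial density threshold in the Federer-type\\
characterization of sets of finite perimeter
\footnote{{\it Keywords\,}: set of finite perimeter, strong boundary, lower density,
dependence on dimension, heat semigroup, partial balayage}}
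\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lahti proved that a set in $\R^n$ has finite perimeter whenever the points at which
both the set and its complement have lower density at least $\beta$ form a set of finite
$\Hn$-measure. His threshold $\beta$ is about $2^{-26n^2}$. We show that one can take
$\beta=n^{-C}$ with an absolute constant $C$, and that one cannot take
$\beta=12n^{-1/2}\log n$. Thus the optimal threshold decays polynomially in the dimension.
\end{abstract}

\section{Introduction}

By a theorem of Federer \cite{Fed}, a measurable set $E\subset\R^n$ has finite perimeter
exactly when its measure-theoretic boundary has finite $\Hn$-measure. That boundary is
defined by upper densities. Lower densities give the smaller \emph{strong boundaries}
\[
\Sigma_\beta E:=\left\{z\in\R^n:\ \liminf_{r\to0}
\frac{\min\{|B(z,r)\cap E|,\,|B(z,r)\setminus E|\}}{|B(z,r)|}\ge\beta\right\},
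\qquad 0<\beta\le\tfrac12 .
\]
If $E$ has locally finite perimeter in an open set $\Om$, then by the structure theorems
of De Giorgi and Federer (see \cite[Theorems 3.59 and 3.61]{AFP}),
\begin{equation}\label{eq:structure}
P(E,\Om)=\Hn(\Sigma_\beta E\cap\Om)\quad\text{for all }0<\beta\le\tfrac12 .
\end{equation}
Answering a question of Chleb\'ik \cite{Chl}, Lahti \cite[Theorem 1.1]{L} proved a converse:
for each $n$ there is $\beta>0$ such that $\Hn(\Sigma_\beta E\cap\Om)<\infty$ implies
$P(E,\Om)<\infty$. His theorem holds in all complete doubling metric measure spaces with a
$(1,1)$-Poincar\'e inequality, and in $\R^n$ it gives $\beta=2^{-(26+o(1))n^2}$.

It is natural to ask how large $\beta$ can be. On the line, the related problem of finding
the supremum of those $\beta$ for which every nontrivial set has a nonempty strong boundary
goes back to Kolyada. It was studied by Szenes \cite{Sz} and solved by Kurka \cite{Ku}.
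In high dimensions, each use of the doubling property costs a factor $2^{-n}$, so that
arguments of the kind available in metric spaces give exponentially small thresholds at best.
We prove that the correct order is polynomial.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that the following hold for all $n\ge2$.
\begin{enumerate}[{\rm(i)}]
\item Let $0<\beta\le n^{-C_0}$. If $\Om\subset\R^n$ is open and $E\subset\R^n$ is
measurable with $\Hn(\Sigma_\beta E\cap\Om)<\infty$, then $P(E,\Om)<\infty$. Consequently
$P(E,\Om)=\Hn(\Sigma_\beta E\cap\Om)$ for every measurable $E$.
\item Let $12n^{-1/2}\log n\le\beta\le1/2$. Then there is a bounded measurable set
$E\subset\R^n$ with $\Hn(\Sigma_\beta E)=0$ and $P(E,\R^n)=\infty$.
\end{enumerate}
\end{theorem}

In other words, the supremum $\beta_n$ of the valid thresholds in $\R^n$ satisfies
\[
n^{-C_0}\le\beta_n\le \frac{12\log n}{\sqrt n}.
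\]
The exact exponent remains open. We expect it to be $1/2$, but our $C_0$ is very large.
The proof is Euclidean, and we make no claim about general metric spaces.

To prove (i), we bound the area of $\partial E$ at each scale by a measure $\mu$ built from
a covering of the strong boundary. This is done by induction on scales, so no loss can be
allowed in a single step. Area is measured with the heat semigroup and a modified Gaussian
isoperimetric profile. Where $E$ is not close to a half-space, this area grows at a definite
rate as the scale decreases. The growth pays for discarding the points of small density,
which are estimated in Section \ref{sec:density}. Where $E$ is close to a half-space, we
follow the flat part of the boundary until it bends, and obtain a gain there
(Section \ref{sec:flat}). The difficulty is that the flat part may develop holes at many
different scales. We recover the area lost in the holes by means of a scale function
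constructed in Section \ref{sec:scale}. The induction is completed in
Section \ref{sec:induction}. Section \ref{sec:example} contains the construction behind (ii),
and in Section \ref{sec:proof} we deduce the theorem.

Several of the tools come from elsewhere. The splitting of radii in Lemma \ref{lem:covering}
is that of Stein and Str\"omberg \cite{SS}; see also \cite{NT}. The submartingale in
Section \ref{sec:induction} is modeled on the semigroup and Brownian proofs \cite{BL,BM} of
Bobkov's inequality \cite{Bob}, and we measure the distance to a half-space by the Gaussian
barycenter, as in \cite{El}. The equation in Section \ref{sec:scale} is a semilinear variant
of partial balayage, which was recently used for weak type estimates in high dimensions in
\cite{OSS,SpS}. Iterating a finite configuration, as we do for (ii), is the method used on
the line in \cite{Sz}, where the idea is attributed to Laczkovich.

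\section{Notation and definitions}\label{sec:prelim}

We put $d:=n-1$ and write points of $\R^n$ as $z=(x,y)\in\R^d\times\R$. In both $\R^n$ and
$\R^d$, Lebesgue measure is denoted by $|\cdot|$, and
\[
D(F,z,r):=\frac{|F\cap B(z,r)|}{|B(z,r)|}.
\]
This is continuous in $(z,r)$. A barred integral is a mean value. We use the parameters
\begin{equation}\label{eq:parameters}
\gamma:=2^{-\lceil C_1\log_2n\rceil},\qquad \lambda:=\gamma^3,\qquad
\eps:=\lambda^{40},\qquad \beta:=\eps^{C_2},
\end{equation}
where $C_1,C_2$ are large absolute constants. The letters $C,c$ denote positive absolute
constants that \emph{do not depend on $C_1,C_2$}. Thus any quantity of the form
$n^C\gamma^{c}$ is small once $C_1$ is large. Until the end of Section \ref{sec:induction}
we assume $n\ge n_0$, with $n_0$ chosen after $C_1$ and $C_2$. In particular $e^{-cn}$ is
negligible compared with $\beta$. We use without comment that a standard Brownian motion in
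$\R^n$ leaves $B(0,n/2)$ before time $1$ with probability at most $e^{-n}$.

If $S,S'$ are measurable subsets of $B(z,r)\subset\R^n$ at distance at least $s$ from each
other, then $(S+S')/2\subset B(z,\sqrt{r^2-s^2/4})$. By the Brunn--Minkowski inequality,
\begin{equation}\label{eq:concentration}
D(S,z,r)\,D(S',z,r)\le \exp(-ns^2/(4r^2)).
\end{equation}

Let $G_t$ be convolution with the Gaussian density of covariance $t\,\mathrm{Id}$, and let
$G_t^*$ be convolution with the restriction of this density to $B(0,10n\sqrt t)$. For a
measurable set $E$ put $u_t:=G_t\chi_E$. Let $\varphi,\Phi$ be the standard normal density
and distribution function, and $I:=\varphi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. Then
$I(u)\ge c\min\{u,1-u\}$. Suppose that $0<u_t(z)<1$, let $a:=\Phi^{-1}(u_t(z))$, and write
$\nabla u_t(z)=|\nabla u_t(z)|\nu$ with $|\nu|=1$. If $\xi$ is a standard Gaussian vector,
then $\sqrt t\,\nabla u_t(z)=\mathbb E[\xi\chi_E(z+\sqrt t\xi)]$, and so
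\begin{equation}\label{eq:halfspace}
I(u_t(z))-\sqrt t\,|\nabla u_t(z)|
=\mathbb E\Big[|\xi\cdot\nu+a|\,
\big|\chi_E(z+\sqrt t\xi)-\chi_{\{\xi\cdot\nu+a>0\}}\big|\Big]\ge0 .
\end{equation}
We need a version of $I$ that vanishes near $0$ and $1$.

\begin{lemma}\label{lem:profile}
There is a continuous function $J\colon[0,1]\to[0,1]$ with $I-C\eps\le J\le I$ such that
$\{J>0\}$ is an interval contained in $[\eps^2,1-\eps^2]$, on which $J$ is smooth and
$I^2J''=-(1+\eps)J$.
\end{lemma}

\begin{proof}
Let $h$ be the even solution of $h''-ah'+\eps h=0$ with $h(0)=1$, and let $a_*\le\infty$ be
its first positive zero. We have
\[
-h'(a)=\eps e^{a^2/2}\int_0^ae^{-s^2/2}h(s)\,ds .
\]
Hence $0\le 1-h(a)\le C\eps e^{a^2/2}$ on $[0,a_*)$. In particular $h\ge1/2$ on $[0,2]$, and
so $-h'(a)\ge c\eps e^{a^2/2}$ on $[1,a_*)$. It follows that
$a_*\le1+\sqrt{2\log(C/\eps)}$, whence $\Phi(-a_*)\ge\eps^2$. Also
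$\varphi(a_*)\le C\eps$. Define $J(\Phi(a)):=\varphi(a)h(a)$ for $|a|<a_*$, and $J:=0$
elsewhere. Then $I-C\eps\le J\le I$. At $\Phi(a)$ with $|a|<a_*$ we have $J'=h'-ah$ and
$J''=(h''-ah'-h)/\varphi=-(1+\eps)h/\varphi$.
\end{proof}

\textbf{Standing assumptions.} In Sections \ref{sec:density} to \ref{sec:induction} we fix a
bounded Borel set $E\subset\R^n$, a number $r_0>0$, and finitely many open balls
$B_i=B(z_i,r_i)$ covering the compact set
\begin{equation}\label{eq:K}
\mathcal K:=\{z:\ \beta\le D(E,z,r)\le1-\beta\text{ for all }r\le r_0\}\subset\Sigma_\beta E .
\end{equation}
Let $\mu$ be the sum of the point masses of size $e^{n^3}r_i^{d}$ at the points $z_i$.

\section{Points of small density}\label{sec:density}

The following lemma shows that few points of a set see it with small density at any radius.

\begin{lemma}\label{lem:covering}
Let $m\in\{d,n\}$ and $\kappa\ge\beta$. Let $A,U\subset\R^m$ be bounded measurable sets and
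let $r\colon A\to(0,\infty)$ be measurable. Suppose that for every $x\in A$,
\[
D\big(\{x'\in A:\,r(x')\le2r(x)\},\,x,\,r(x)\big)\le\kappa
\quad\text{and}\quad D(U,x,r(x))\ge\tfrac12 .
\]
Then $|A|\le n^2\kappa|U|$.
\end{lemma}

\begin{proof}
Let $\alpha:=1+1/(10m)$, so that $\alpha^{2m}\le5/4$. Let
$A_j:=\{\alpha^{j+1}\le r<\alpha^{j+2}\}$, and let $M_j$ be the averaging operator over
balls of radius $\alpha^j$. Split $\mathbb Z$ into at most $Cn\log n$ residue classes such
that $\alpha^i\le\alpha^j/(10m)$ whenever $i<j$ are in the same class. We restrict all sums
to one class. It is enough to show that $\sum_j|A_j|\le C\kappa|U|$.

Let $f:=\sum_jM_j\chi_{A_j}$. Since $M_j\chi_U\ge3/8$ on $A_j$, we have
$\int_Uf\ge\frac38\sum_j|A_j|$. If $i<j$ and $x\in A_j$, then $\alpha^i+\alpha^j\le r(x)$,
and the kernel of $M_jM_i$ is bounded by $|B(0,\alpha^j)|^{-1}$. So the hypothesis gives
\[
M_j\chi_{A_j}+\sum_{i<j}M_jM_i\chi_{A_i}\le2\kappa\quad\text{on }A_j .
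\]
Up to dilation, the Fourier multiplier of $M_j$ is
$\Gamma(k+1)(2/s)^kJ_k(s)$, where $k=m/2$ and $J_k$ is the Bessel function. As $J_k>0$ on
$(0,k]$ and $|J_k|\le1$ (see \cite{W}), the multiplier lies between
$-\Gamma(k+1)(2/k)^k\ge-\kappa$ and $1$. Thus
\[
\|M_j\chi_{A_j}\|_2^2\le\langle M_j\chi_{A_j},\chi_{A_j}\rangle+2\kappa|A_j| .
\]
Expanding the square, we get $\|f\|_2^2\le6\kappa\sum_j|A_j|$. The claim follows from
$(\int_Uf)^2\le|U|\,\|f\|_2^2$.
\end{proof}

Let $E_z$ denote whichever of $E$ and $\R^n\setminus E$ contains $z$. For $\sigma,\tau>0$ define
\begin{align*}
N_\sigma&:=\{z:\ D(E_z,z,r)<\beta(1+\min\{1,\sigma/r\})\text{ for some }r\le r_0\},\\
N^\tau&:=\{z:\ D(E_z,z,r)<2\beta\text{ for some }r\le\tau\}.
\end{align*}
The sets $N_\sigma$ increase with $\sigma$ and are contained in $N^{r_0}$. The term
$\sigma/r$ is a margin that allows us to move the center slightly.

\begin{lemma}\label{lem:N}
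\begin{enumerate}[{\rm(a)}]
\item If $\sqrt t\ge n^4\tau$, then $G_t\chi_{N^\tau}\le n^3\beta$ on $\R^n$.
\item Let $\tau\le\sigma$. If $z\in N_{\tau/2}$ and $B(z,\tau/(4n))\setminus N_\sigma$ meets
both $E$ and its complement, then $z\in N^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q$ be a cube of side $n\tau$ and let $U$ be the concentric cube of side $(n+2)\tau$.
Apply Lemma \ref{lem:covering} to $N^\tau\cap q\cap E$ and to $N^\tau\cap q\setminus E$.
(Here and below, the radii can be chosen rational, and hence measurably.) This gives
$|N^\tau\cap q|\le Cn^2\beta|q|$. The Gaussian density centered at $z$ varies by a bounded
factor on each such cube that meets $B(z,n\sqrt t)$, and (a) follows.

(b) Take $z'\in E_z\setminus N_\sigma$ with $|z-z'|<\tau/(4n)$. For $\tau\le r\le r_0$, the
inclusion $B(z',r-\tau/(4n))\subset B(z,r)$ gives
\[
D(E_z,z,r)\ge\Big(1-\frac\tau{4r}\Big)\beta\Big(1+\frac\tau r\Big)
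\ge\beta\Big(1+\frac\tau{2r}\Big).
\]
So the radius witnessing $z\in N_{\tau/2}$ is less than $\tau$.
\end{proof}

\begin{definition}\label{def:admissible}
A pair $(z,t)\in\R^n\times(0,\infty)$ is \emph{admissible} if
\begin{enumerate}[(A1)]
\item $G_t\chi_{N_{\sqrt t}}(z)\le\eps^8$, and
\item no ball $B_i$ with $r_i\ge\sqrt t$ meets $B(z,4n\sqrt t)$.
\end{enumerate}
\end{definition}

The main estimate of the paper is the following. It is proved in Section \ref{sec:induction}.

\begin{proposition}\label{prop:main}
Every admissible pair satisfies
\begin{equation}\label{eq:main}
J(u_t(z))\le\sqrt t\,G_t^*\mu(z)+\eps^4 .
\end{equation}
\end{proposition}

Both admissibility and \eqref{eq:main} are preserved when a similarity is applied to all of
the data $E,r_0,B_i,z,\sqrt t$. The next lemma starts the induction.

\begin{lemma}\label{lem:base}
There is $\sigma_*>0$, depending on the data, such that $J(u_t(z))=0$ for all admissible
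pairs with $\sqrt t\le\sigma_*$.
\end{lemma}

\begin{proof}
If $(z,t)$ is admissible and $J(u_t(z))>0$, then $\eps^2\le u_t(z)\le1-\eps^2$. By (A1), the
set $B(z,n\sqrt t)\setminus N_{\sqrt t}$ then meets both $E$ and its complement. Suppose that
this happens for a sequence of pairs with $t\to0$. Since $E$ is bounded, the points $z$ have
a limit point, which lies in $\mathcal K$ by the continuity of $D$. It therefore lies in one
of the open balls $B_i$, and this contradicts (A2).
\end{proof}

\section{Constructing a scale function}\label{sec:scale}

The point of the next lemma is that the Lipschitz constant does not depend on $d$.

\begin{lemma}\label{lem:scale}
There is an absolute constant $M\ge1$ with the following property. Let $0<s_1<s_2$, and let
$b\colon\R^d\times[0,\infty)\to[0,1]$ be measurable in $x$ and continuous in $s$, with
$b(x,s)=1$ for $s\le s_1$ and $b(x,s)=0$ for $s\ge s_2$. Then there is an $M$-Lipschitz
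$C^1$-function $\rho\colon\R^d\to[s_1,s_2]$ such that $w:=\rho^2$ is a weak solution of
\begin{equation}\label{eq:pde}
-\Delta w=b(x,\rho(x))-\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
Schauder's fixed point theorem gives a solution of $-\Delta w=b(x,\sqrt{w_+})-1/4$ in any
ball, with boundary value $s_1^2$. It is superharmonic in $\{w<s_1^2\}$ and subharmonic in
$\{w>s_2^2\}$, so both sets are empty. Letting the ball grow and using interior
$C^{1,1/2}$-estimates, we get a $C^1$-solution on $\R^d$ with $s_1^2\le w\le s_2^2$.

Since $|\Delta w|\le1$, the formula $G_tw=w+\frac12\int_0^tG_s\Delta w\,ds$ in $\R^d$ gives
\[
G_tw\le w+t/2\quad\text{and}\quad|\nabla w|\le|\nabla G_tw|+\sqrt t .
\]
In particular $L:=\sup|\nabla\rho|$ is finite. Fix $x$, and put $t:=w(x)$ and
$V:=w(x+\sqrt t\xi)/t$. Then $\mathbb EV\le3/2$, and $\sqrt V$ is an $L$-Lipschitz function
of $\xi$. The Gaussian Poincar\'e inequality gives
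$\operatorname{Var}V\le4L^2\,\mathbb EV\le6L^2$. For a unit vector $\nu$, H\"older's
inequality now yields
\[
t^{-1/2}|\nu\cdot\nabla G_tw(x)|\le\mathbb E[V|\xi\cdot\nu|]
\le3^{1/4}(\mathbb EV)^{1/2}(\mathbb EV^2)^{1/4}\le C(1+L)^{1/2}.
\]
Hence $2|\nabla\rho(x)|=t^{-1/2}|\nabla w(x)|\le C(1+L)^{1/2}$. Taking the supremum over $x$
gives $L\le C$.
\end{proof}

\section{Sets close to a half-space}\label{sec:flat}

This section is devoted to the proof of the following proposition.

\begin{proposition}\label{prop:flat}
Let $Q:=(0,1)^d\times(-1,1)$. Suppose that \eqref{eq:main} holds for all admissible pairs
with $t\le1$, and that
\begin{equation}\label{eq:flat assumptions}
\big|Q\cap\big((E\,\Delta\,\{y<0\})\cup N_1\big)\big|\le\lambda^{10}
\quad\text{and}\quad\sum_{B_i\cap Q\ne\emptyset}r_i^d\le e^{-n^2}.
\end{equation}
Then $\mu(Q)\ge1+\gamma^{5/2}$.
\end{proposition}

We may assume that $\mu(Q)\le2$. We fix the absolute constant $K:=\exp(112M^2)$.

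\medskip
\textbf{Step 1. A tree of boxes.}
Starting from the integer grid of half-open unit cubes in $\R^d$, bisect all boxes
repeatedly, using the coordinate directions cyclically. For a box $R$ of generation $j$ put
\[
\ell_R:=\ell_j:=2^{-j/d}\quad\text{and}\quad h_R:=n^{-3}\ell_R .
\]
The sides of $R$ lie between $\ell_R/2$ and $2\ell_R$. Let $R^*$ be the union of $R$ and the
$2d$ boxes of the same generation that share a face with it. Let $R^{**}$ be the
$\ell_R/n$-neighborhood of $R^*$; then $|R^{**}|\le Cn|R|$. Define
\[
\delta(x,a,h):=\frac1h\int_{a-h}^{a+h}|\chi_E(x,y)-\chi_{\{y<a\}}|\,dy .
\]
Let $j_0$ be given by $\ell_{j_0}=\lambda^5$, and fix $j_1>j_0$ with
$5n^3\ell_{j_1}\le\sigma_*$.

We build a family of boxes $R$ with heights $a_R$, which we call the tree. The
\emph{roots} are all the boxes of generation $j_0$, with height $0$. Suppose that $R$ is in
the tree, has generation less than $j_1$, and that there is a number $a$ with
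\begin{equation}\label{eq:rule}
|a-a_R|\le5\gamma h_R\quad\text{and}\quad\avint_{R^*}\delta(x,a,h_R)\,dx\le\gamma .
\end{equation}
Then we fix one such $a$ and add both halves of $R$ to the tree, with height $a$. All other
boxes of the tree are called \emph{terminal}. The terminal boxes partition $\R^d$.

Write $\delta_R(x):=\delta(x,a_R,h_R)$, and let $\delta_0$ be the common function $\delta_R$
of the roots. By \eqref{eq:flat assumptions},
$\int_{(0,1)^d}\delta_0\le n^3\lambda^5\le\lambda^2$. If $R'$ is a half of $R$, then
$(R')^*\subset R^*$ and $h_{R'}\ge h_R/2$. Hence
\begin{equation}\label{eq:pure}
\avint_{R^*}\delta_R\le4\gamma\quad\text{and}\quad\int_{R^*}\delta_R\le8n\gamma|R|
\qquad\text{if $R$ is in the tree and is not a root.}
\end{equation}
We claim that for $R,R'$ in the tree,
\begin{equation}\label{eq:aligned}
|a_R-a_{R'}|\le\gamma\ell_R/n
\end{equation}
if $R'\subset R$, and also if $R$ and $R'$ have the same generation and share a face. The
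first case follows by summing a geometric series. For the second we use induction on the
generation. The parents of $R$ and $R'$ are equal or share a face, so
$|a_R-a_{R'}|\le h_R$. Then $|a_R-a_{R'}|\le h_R(\delta_R(x)+\delta_{R'}(x))$ for all $x$.
Averaging over $R$ gives $|a_R-a_{R'}|\le16n\gamma h_R\le\gamma\ell_R/n$.

\medskip
\textbf{Step 2. The scale function.}
Take continuous functions $\zeta_1,\zeta_2\colon[0,\infty)\to[0,1]$ such that $\zeta_1=1$ on
$[0,1]$, $\zeta_1=0$ on $[2,\infty)$, $\zeta_2=1$ on $[1,2]$, and $\zeta_2=0$ outside
$(1/2,4)$. Put $b:=\min\{1,b_1+b_2\}$, where
\[
b_1(x,s):=\sum_{R\text{ terminal}}\chi_{R^{**}}(x)\,\zeta_1\Big(\frac s{n^3\ell_R}\Big),
\qquad
b_2(x,s):=\sum_{R\text{ in the tree}}\chi_R(x)\delta_R(x)\,\zeta_2\Big(\frac s{n^3\ell_R}\Big).
\]
Lemma \ref{lem:scale} gives $\rho$ and $w=\rho^2$ with
$n^3\ell_{j_1}\le\rho\le4n^3\lambda^5\le\lambda^4$. From now on $b,b_1,b_2$ are evaluated at
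$(x,\rho(x))$. We have
\begin{equation}\label{eq:rho below}
\rho\ge\ell_R/n^2\quad\text{on }R^*,\text{ for every terminal box }R .
\end{equation}
Indeed, suppose that $x\in R^*$ and $\rho(x)\le\ell_R$. On $B(x,\ell_R/n)$ we then have
$\rho\le n^3\ell_R$, so $b=1$ and $-\Delta w=3/4$. Since $w\ge0$, the maximum principle
gives $w(x)\ge\frac3{8d}(\ell_R/n)^2$.

Call a box $R$ of the tree \emph{relevant} if $\ell_R/n^2\le\rho\le5n^3\ell_R$ on $R^*$. A
point belongs to at most $n^3$ of the sets $R^*$ with $R$ relevant, because only $Cn\log n$
generations can occur. By \eqref{eq:rho below} and the Lipschitz bound, every box that
contributes a nonzero term to $b_1$ or $b_2$ at some point is relevant. Put
$\bar\delta:=\sum_{R\text{ relevant}}\chi_R\delta_R$. By \eqref{eq:pure},
\begin{equation}\label{eq:bar delta}
b_2\le\bar\delta\quad\text{and}\quad\int_{(0,1)^d}\bar\delta\le n^5\gamma .
\end{equation}
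Every $x$ belongs to a relevant box $R(x)$ such that
\begin{equation}\label{eq:reference}
\min\{1,\delta_{R(x)}(x)\}\le b(x)+\delta_0(x).
\end{equation}
To see this, let $R$ be the terminal box containing $x$. If $\rho(x)\le n^3\ell_R$, take $R$
itself; then $b(x)=1$. If $\rho(x)>2n^3\lambda^5$, take the root containing $x$. In the
remaining case, take a box $R'\ni x$ of the tree with $1\le\rho(x)/(n^3\ell_{R'})\le2$.

\medskip
\textbf{Step 3. A Lipschitz graph.}
Let $a(x)$ be the height of the terminal box containing $x$, and put
$\vartheta:=n^3\gamma$. We claim that
\begin{equation}\label{eq:heights}
|a(x)-a(x')|\le\vartheta s,\quad\text{where }s:=\rho(x')+|x-x'| .
\end{equation}
If $\ell_{j_0}\le Mn^2s$, this follows from $|a|\le\gamma\ell_{j_0}/n$. Otherwise let $j$ be
the last generation with $\ell_j>Mn^2s$. On the segment $[x,x']$ we have $\rho\le Ms$. So by
\eqref{eq:rho below}, all boxes of generation $j$ whose closures meet the segment are in the
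tree. The segment is shorter than their sides. Hence we can pass through these boxes from
the one containing $x$ to the one containing $x'$, crossing at most $d$ faces. Now
\eqref{eq:aligned} gives $|a(x)-a(x')|\le(d+2)\gamma\ell_j/n\le\vartheta s$.

The function $g(x):=\inf_{x'}\{a(x')+\vartheta(\rho(x')+|x-x'|)\}$ is $\vartheta$-Lipschitz,
and $a\le g\le a+\vartheta\rho$ by \eqref{eq:heights}. Thus $|g|\le\lambda^4$, and
\begin{equation}\label{eq:g}
|g-a_R|\le\gamma\ell_R+\vartheta\rho\quad\text{on every box $R$ of the tree.}
\end{equation}
If $R$ is relevant, it follows that $|g-a_R|\le n^C\gamma\rho$ on $R^*$, and so
\begin{equation}\label{eq:window}
R^*\times(a_R-2h_R,a_R+2h_R)\subset\{(x,y):\ |y-g(x)|<\rho(x)\}.
\end{equation}

\medskip
\textbf{Step 4. Densities near the graph.}
Divide $(0,1)^d$ into cubes $q$ of side $\lambda^2$. Let $O$ be the union of those open cubes
$q$ for which $(q\times(-\lambda^2,\lambda^2))\setminus N_1$ meets both $E$ and its
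complement. By \eqref{eq:flat assumptions}, $|O|\ge1-\lambda^8$. Put
$O_j:=\{x:\dist(x,\R^d\setminus O)>j\lambda^3\}$; then $|O_3|\ge1-Cn\lambda$. Define
\[
\W:=\{x\in O_1,\ |y-g(x)|<K\rho(x)\},\qquad
\W':=\{x\in O,\ |y-g(x)|<2K\rho(x)\}.
\]
We claim that
\begin{equation}\label{eq:history}
\int_{\W'\cap N_{\lambda/2}}\frac{dz}{\rho(x)}\le\eps^{10}.
\end{equation}
Since $\W'\subset O\times(-\lambda^2,\lambda^2)$, Lemma \ref{lem:N}(b) gives
$\W'\cap N_{\lambda/2}\subset N^\lambda$. We estimate the points $z\in\W'\cap E$ such that
$D(E,z,r)<2\beta$ for some $r<\lambda$. The complement of $E$ is treated in the same way. Put
\[
\kappa:=\eps^{11},\qquad L:=\Big(\frac n{64M^2\log(4/\kappa)}\Big)^{1/2}.
\]
We show that the points with $r\le L\rho(x)$, as well as those with $r>L\rho(x)$, contribute
at most $Cn^2\kappa$ to the integral. This proves \eqref{eq:history}.

\emph{Small radii.} Let $A_k$ be the set of points of the first kind with
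$2^{-k}\le\rho(x)<2^{1-k}$, and let $U_k$ be its $2^{-k}/(2M)$-neighborhood. Let $z\in A_k$,
with radius $r$. If $D(U_k,z,r)\ge1/2$, we keep $r$. Otherwise we decrease $r$ until
$1/2<D(U_k,z,r)<3/4$. Then \eqref{eq:concentration}, applied to $A_k$ and the complement of
$U_k$, gives
\[
D(A_k,z,r)\le4\exp(-n/(64M^2L^2))=\kappa .
\]
So Lemma \ref{lem:covering} yields $|A_k|\le n^2\kappa|U_k|$. On $U_k$ we have
$x\in(-1/n,1+1/n)^d$, $|y-g(x)|\le5K2^{-k}$ and $2^{-k-1}\le\rho(x)\le2^{2-k}$. Therefore
$\sum_k2^k|U_k|\le C$, which gives the desired bound.

\emph{Large radii.} The vertical fibers of $\W'$ in which $E$ has length less than
$\kappa\rho(x)$ contribute at most $\kappa$. Let $A$ be the set of the other $x\in O$ whose
fiber contains a point $z(x)$ with $D(E,z(x),r(x))<2\beta$ for some
$r(x)\in(L\rho(x),\lambda)$. This is an open condition, so $A$ is measurable and $r(x)$ can
be chosen measurably. It suffices to show that $|A|\le Cn^2\kappa$.

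Put $\theta:=(20K/L)^2$, so that $4/n\le\theta\le1/2$ and
$(1-\theta)^{-d}\le\kappa^{-C}$. Fix $x\in A$, write $z=z(x)=(x,y)$ and $r=r(x)$, and let
\[
S:=\{x'\in A\cap B(x,(1-\theta)r):\ r(x')\le2r\}.
\]
The cylinder $B(x,(1-\theta+1/n)r)\times(y-\sqrt\theta r,y+\sqrt\theta r)$ is contained in
$B(z,r)$. For $x'\in S$ we have $\rho(x')\le2r/L$. So the fiber of $\W'$ over $x'$ is within
vertical distance $7Kr/L$ of $y$, and lies in the cylinder.

If $\rho(x')\ge\lambda^6r$, then $E$ has length at least $\kappa\lambda^6r$ in this fiber.
Suppose that $\rho(x')<\lambda^6r$, and let $j$ be the first generation with
$\ell_j\le\lambda^5r$. By \eqref{eq:rho below}, the box $R\ni x'$ of generation $j$ is in the
tree, and it is not a root. By \eqref{eq:g}, the set $R\times(a_R-h_R,a_R+h_R)$ lies in the
cylinder. By \eqref{eq:pure}, it meets $E$ in a set of measure at least
$h_R|R|/2\ge\lambda^6r|R|$. Summing over these boxes and combining the two cases, we get
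\[
\kappa\lambda^6r|S|\le2|E\cap B(z,r)|\le4\beta|B(z,r)|
\le8\beta r\kappa^{-C}|B(x,(1-\theta)r)| .
\]
If $C_2$ in \eqref{eq:parameters} is large enough, this shows that
$D(S,x,(1-\theta)r)\le\kappa$. Lemma \ref{lem:covering} in $\R^d$, with the radii
$(1-\theta)r(x)$ and $U=(-1/n,1+1/n)^d$, now gives $|A|\le Cn^2\kappa$.

\medskip
\textbf{Step 5. Smoothing at a variable scale.}
Take $0\le\psi\in C_c^\infty((1/2,2))$ with $\sum_k\psi(2^ks)=1$ for all $s>0$. Put
\[
\psi_k(x):=\psi(2^k\rho(x)),\qquad\sigma_k:=\lambda2^{-k},\qquad t_k:=\sigma_k^2,\qquad
f:=\sum_k\psi_ku_{t_k}.
\]
Then $f$ is a $C^1$-function with values in $[0,1]$. We claim that
\begin{gather}
\int_\W|\nabla f|\le\mu(Q)+Cn\lambda,\label{eq:area}\\
\int_\W\frac{|f-\chi_E|}\rho+\int_{\W\cap\{\rho\le\sigma_*\}}|\nabla f|\le C\lambda .
\label{eq:approx}
\end{gather}
Let $\W_k:=\W\cap\{1/2\le2^k\rho\le2\}$ and $\W_k':=\W'\cap\{1/4\le2^k\rho\le4\}$. The sets
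$\W_k'\subset Q$ have bounded overlap, $\sum_k2^k|\W_k'|\le C$, and $\W_k'$ contains the
$11n\sigma_k$-neighborhood of $\W_k$. Let $\W_k^+$ be the $n\sigma_k$-neighborhood of $\W_k$.
Let $\mathcal N_k$ be the set of $z\in\W_k^+$ for which $(z,t_k)$ or $(z,t_k/2)$ is not
admissible.

If (A1) fails at such a pair $(z,t)$, then
$G_t\chi_{\W_k'\cap N_{\lambda/2}}(z)\ge\eps^8/2$. If (A2) fails, then $|z-z_i|\le5nr_i$ for
a ball $B_i$ meeting $Q$. By \eqref{eq:flat assumptions}, this confines $x$ to a set of
measure at most $e^{-n}$, independent of $k$. So Chebyshev's inequality and
\eqref{eq:history} give $\sum_k2^k|\mathcal N_k|\le\eps$. By \eqref{eq:main} and
Lemma \ref{lem:profile}, for $t\in\{t_k,t_k/2\}$ we have
\begin{equation}\label{eq:I bound}
I(u_t)\le\sqrt t\,G_t^*\mu+C\eps+\chi_{\mathcal N_k}\quad\text{on }\W_k^+ .
\end{equation}
If $\sigma_k\le\sigma_*$, then by Lemma \ref{lem:base} the term with $\mu$ can be omitted.

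The quantity $|u_{t_k}(z)-\chi_E(z)|$ is the Gaussian average of $|\chi_E-\chi_E(z)|$ around
$z$. Write $G_{t_k}=G_{t_k/2}G_{t_k/2}$ and integrate last in the intermediate point. This gives
\[
\int_{\W_k}|u_{t_k}-\chi_E|\le2\int_{\W_k^+}u_{t_k/2}(1-u_{t_k/2})+e^{-n}|\W_k|
\le C\big(\sigma_k\mu(\W_k')+\eps|\W_k'|+|\mathcal N_k|\big).
\]
Hence $\sum_k2^k\int_{\W_k}|u_{t_k}-\chi_E|\le C\lambda$, which bounds the first term in
\eqref{eq:approx}. Next,
\[
\nabla f=\sum_k\psi_k\nabla u_{t_k}+\sum_k(u_{t_k}-\chi_E)\nabla\psi_k .
\]
As $|\nabla\psi_k|\le C2^k$, the second sum has $L^1(\W)$-norm at most $C\lambda$. In the
first sum we use $|\nabla u_{t_k}|\le I(u_{t_k})/\sigma_k$ and \eqref{eq:I bound}. The last
two terms of \eqref{eq:I bound} contribute at most $C\eps/\lambda$, and \eqref{eq:approx}
follows. The first term contributes $\int_Q\sum_kG_{t_k}^*(\psi_k\chi_\W)\,d\mu$. At a given
point at most five terms of this sum are nonzero, and each is at most $\psi_k+Cn\lambda$.
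This proves \eqref{eq:area}.

\medskip
\textbf{Step 6. A lower bound for the excess.}
Take a Lipschitz function $\omega$ with $\chi_{O_2}\le\omega\le\chi_{O_1}$ and
$|\nabla\omega|\le\lambda^{-3}$. Then $|\nabla\omega||\nabla w|\le C\lambda$. Define
\[
X:=|\nabla f|+\partial_yf\ge0\quad\text{and}\quad\Ex:=\int_\W\omega X .
\]
We will use the elementary inequalities
\begin{equation}\label{eq:X}
(\partial_yf)_+\le X/2,\qquad|\nabla_xf|^2\le2X|\nabla f|,\qquad
|\nabla_xf|^2\le X\big(X+2(\partial_yf)_-\big).
\end{equation}
We claim that
\begin{equation}\label{eq:excess}
\Ex\ge n^{-C}\gamma^2 .
\end{equation}
Testing \eqref{eq:pde} with $\omega$ gives $\int\omega b\ge1/4-Cn\lambda$. By
\eqref{eq:bar delta}, it follows that $|O_3\cap\{b_1>0\}|\ge1/8$. Thus the relevant terminal
boxes $R$ with $R^*\subset O_2$ have total measure at least $c/n$. On $R^*$, for a terminal
root $R$, the mean of $\delta_0$ exceeds $\gamma$. So the roots among these boxes have total
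measure at most $\lambda^2/\gamma$, and we discard them.

Let $R$ be one of the remaining boxes. Write $h:=h_R$ and $H:=(a_R-2h,a_R+2h)$, and put
\[
\eta:=\avint_{R^*}\int_H\Big(X+\frac{|f-\chi_E|}\rho
+|\nabla f|\chi_{\{\rho\le\sigma_*\}}\Big)dy\,dx .
\]
It is enough to show that $\eta\ge n^{-C}\gamma^2$. Indeed, \eqref{eq:excess} then follows by
summing over $R$, using \eqref{eq:window}, \eqref{eq:approx}, the bound $n^3$ on the overlap,
and $\lambda=\gamma^3$. We may assume that $\eta\le1$. Recall that $\rho\le5n^6h$ on $R^*$.

Suppose first that $R$ has generation $j_1$. Then $\rho\le\sigma_*$ on $R^*$. The means of
$f$ over $R^*\times(a_R-h,a_R)$ and over $R^*\times(a_R,a_R+h)$ therefore differ by at most
$\eta$. By \eqref{eq:pure} they differ by at least $1-4\gamma-5n^6\eta$. So $\eta\ge n^{-7}$.

Now suppose that $R$ has an earlier generation. For $x\in R^*$ and $y\in H$, let
$\tilde f(y):=\inf\{f(x,y'):y'\in H,\,y'\le y\}$. This function is nonincreasing, and
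$0\le f(x,\cdot)-\tilde f\le\int_HX\,dy$. Rounding $\tilde f$ to the nearest integer gives
a.e.\ a step function $\chi_{\{y<a'\}}$ with $a'\in\overline H$, and
$|\tilde f-\chi_{\{y<a'\}}|\le|\tilde f-\chi_E|$. The number
$\bar a(x):=a_R-2h+\int_Hf(x,y)\,dy$ differs from $a'$ by at most
$\int_H|f-\chi_{\{y<a'\}}|\,dy$. Consequently
\[
\int_H|\chi_E-\chi_{\{y<\bar a(x)\}}|\,dy\le C\int_H(|f-\chi_E|+hX)\,dy .
\]
The mean of $\int_H|\nabla f|\,dy$ over $R^*$ is at most $\eta+1\le2$. So by \eqref{eq:X},
the mean of $|\nabla\bar a|$ over $R^*$ is at most $2\sqrt\eta$. Let $a$ be the mean of
$\bar a$ over $R$. The union of $R$ with any one of its neighbors is a box. Applying the
Poincar\'e inequality on these $2d$ boxes, we obtain
\[
\frac1h\,\avint_{R^*}\int_H|\chi_E-\chi_{\{y<a\}}|\,dy\,dx\le n^C\sqrt\eta .
\]
If the right-hand side were at most $\gamma$, then comparison with \eqref{eq:pure} would give
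$|a-a_R|\le5\gamma h$, and $a$ would satisfy \eqref{eq:rule}. This is impossible because $R$
is terminal. Hence $\eta\ge n^{-C}\gamma^2$.

\medskip
\textbf{Step 7. Recovering the holes.}
On some vertical lines, $f$ need not pass from $1$ to $0$ within $\W$. We show that the
resulting loss of area is less than the excess. For $x\in O_1$ and $1\le t\le K$ put
\begin{gather*}
F_t(x):=f(x,g(x)+t\rho(x)),\qquad F_t^-(x):=1-f(x,g(x)-t\rho(x)),\\
Y(x):=\frac1{\rho(x)}\int_{|y-g(x)|<K\rho(x)}|f-\chi_E|\,dy .
\end{gather*}
Let $v^+(x)$ and $v^-(x)$ be the integrals of $(\partial_yf)_+$ over the parts of the fiber
of $\W$ above and below the height $a_{R(x)}$. By \eqref{eq:approx} and \eqref{eq:X},
\[
\int\omega Y\le C\lambda\quad\text{and}\quad\int\omega(v^++v^-)\le\Ex/2 .
\]
With $R=R(x)$, there is $y\in(a_R,a_R+h_R)$ such that $f(x,y)\le\delta_R(x)+5n^6Y(x)$. By
\eqref{eq:window}, $y<g(x)+\rho(x)$. Split $v^+=v_t+v_t'$ into the parts below and above the
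height $g+t\rho$. Then
\begin{equation}\label{eq:Ft}
F_t\le\min\{1,\delta_{R(x)}\}+5n^6Y+v_t\quad\text{and}\quad F_K\le F_t+v_t' .
\end{equation}
Write $F_t=F_t^2+F_t(1-F_t)$, and estimate one factor of $F_t^2$ by \eqref{eq:Ft} and
\eqref{eq:reference}. This gives
\[
\tfrac34F_K\le(b-\tfrac14)F_t+v^++\delta_0+5n^6Y+F_t(1-F_t).
\]
Multiply by $\omega$, integrate in $x$ using \eqref{eq:pde}, and average over $t\in[1,K]$
with respect to $dt/t$. Since $\int_1^KF_t(1-F_t)\,dt\le Y$, we get
\begin{equation}\label{eq:hardy}
\frac34\int\omega F_K\le\int\omega v^+
+\frac1{\log K}\int\omega\int_1^K\nabla w\cdot\nabla F_t\,\frac{dt}t\,dx+n^C\lambda .
\end{equation}
By the chain rule, with the derivatives of $f$ evaluated at $(x,g+t\rho)$,
\[
\nabla w\cdot\nabla F_t=2\rho\big[\nabla\rho\cdot\nabla_xf
+\partial_yf\,(t|\nabla\rho|^2+\nabla\rho\cdot\nabla g)\big].
\]
Put $p:=(\partial_yf)_-$. The bracket contains the negative term $-tp|\nabla\rho|^2$, which
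absorbs the terms $p|\nabla\rho|^2/2$ in the estimates
\[
|\nabla\rho||\nabla_xf|\le|\nabla\rho|\big(X+\sqrt{2pX}\big)
\le(M+1)X+\tfrac12p|\nabla\rho|^2,\qquad
p|\nabla\rho||\nabla g|\le\tfrac12p|\nabla\rho|^2+\tfrac12\vartheta^2p .
\]
Using also $(\partial_yf)_+\le X/2$, we find that
$\nabla w\cdot\nabla F_t\le\rho\,(6M^2tX+\vartheta^2p)$. Therefore
\[
\int_1^K\nabla w\cdot\nabla F_t\,\frac{dt}t
\le6M^2\int_{g+\rho}^{g+K\rho}X\,dy+\vartheta^2(F_1+v^+).
\]
By \eqref{eq:Ft} and \eqref{eq:bar delta},
$\vartheta^2\int\omega(F_1+v^+)\le\vartheta^2(n^C\gamma+\Ex)\le n^C\lambda+\Ex/2$.

The same argument applies to $F_t^-$ and $v^-$, since replacing $f(x,y)$ by $1-f(x,-y)$
preserves $X$. We add the two versions of \eqref{eq:hardy}. By the choice of $K$,
\[
\frac34\int\omega(F_K+F_K^-)\le\Big(\frac12+\frac{7M^2}{\log K}\Big)\Ex+n^C\lambda
=\frac9{16}\Ex+n^C\lambda .
\]
Finally, by \eqref{eq:area} and the definition of $X$,
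\[
\mu(Q)+Cn\lambda\ge\int_\W\omega|\nabla f|=\Ex+\int\omega(1-F_K-F_K^-)
\ge1+\frac\Ex4-n^C\lambda .
\]
With \eqref{eq:excess} this gives $\mu(Q)\ge1+n^{-C}\gamma^2-n^C\gamma^3\ge1+\gamma^{5/2}$,
provided that $C_1$ is large enough. Proposition \ref{prop:flat} is proved.\qed

\section{Induction on scales}\label{sec:induction}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:base} and scaling, it is enough to prove \eqref{eq:main} for an admissible
pair $(0,1)$, assuming it for all admissible pairs with $t\le1/4$. Let $\mu_0$ be the
restriction of $\mu$ to $B(0,10n)$, so that $G_1^*\mu(0)=G_1\mu_0(0)$. We may assume that
this number is at most $1$. By (A2), the balls $B_i$ meeting $B(0,4n)$ have their centers in
$B(0,10n)$. The definition of $\mu$ then gives
\begin{equation}\label{eq:small balls}
\sum_{B_i\cap B(0,4n)\ne\emptyset}r_i^d\le e^{-n^3}(2\pi)^{n/2}e^{50n^2}\le e^{-n^3/2}.
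\end{equation}

Let $Z_t$ be the position at time $1-t$ of a Brownian motion started at $0$. As $t$
decreases from $1$, the process $G_tF(Z_t)$, $t>0$, is a martingale whenever $F$ is a bounded
function or a finite measure. Put $s:=n^{-10}$ and $\tau:=n^3s$. Call $(z,t)$ \emph{flat} if
\[
\sqrt t\,|\nabla u_t(z)|\ge(1-\eps)I(u_t(z)).
\]
Let $T$ be the largest $t\in[s^2,1]$ such that $(Z_t,t)$ is flat or $J(u_t(Z_t))=0$, and let
$T:=s^2$ if there is no such $t$. By It\^o's formula and Lemma \ref{lem:profile}, for $t>T$
the process $t^{-(1-\eps)/2}J(u_t(Z_t))$ has drift
\[
\tfrac12t^{-(3-\eps)/2}J(u_t)\Big(1-\eps-(1+\eps)\frac{t|\nabla u_t|^2}{I(u_t)^2}\Big)\ge0 .
\]
Hence
\begin{equation}\label{eq:submartingale}
J(u_1(0))\le\mathbb E\big[T^{-(1-\eps)/2}J(u_T(Z_T))\big].
\end{equation}
By (A1), Lemma \ref{lem:N}(a) and optional stopping, outside an event of probability at most
$3\eps^5$ we have
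\begin{equation}\label{eq:typical}
|Z_T|\le n,\qquad G_T\chi_{N_1}(Z_T)\le\eps^3,\qquad G_T\chi_{N^\tau}(Z_T)\le\eps^{12}.
\end{equation}
We will show that \eqref{eq:typical} implies
\begin{equation}\label{eq:goal}
T^{-(1-\eps)/2}J(u_T(Z_T))\le G_T\mu_0(Z_T).
\end{equation}
Then \eqref{eq:submartingale} gives $J(u_1(0))\le G_1\mu_0(0)+3\eps^5/s$, and
\eqref{eq:main} follows. Write $z:=Z_T$ and $u:=u_T(z)$. We may assume that $J(u)>0$, so that
$\eps^2\le u\le1-\eps^2$.

\medskip
\textbf{Case 1.} Suppose that $(z,T)$ is flat. We use the coordinates $\xi$ and the notation
of \eqref{eq:halfspace}, and put $y:=-(\xi\cdot\nu+a)$. The integral of the Gaussian density
over the hyperplane $\{y=0\}$ is $I(u)$. By \eqref{eq:halfspace} and \eqref{eq:typical}, the
set $(E\,\Delta\,\{y<0\})\cup N_1$ has Gaussian measure at most
\[
\mathbb P(|y|\le\sqrt\eps)+\sqrt\eps\,I(u)+\eps^3\le C\lambda^{20}I(u).
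\]
Tile the hyperplane by cubes $q$ of side $\lambda$, and keep those that meet $\{|\xi|<n\}$.
On each box $q\times(-\lambda,\lambda)$ the Gaussian density varies by a factor of at most
$1+n^2\lambda$; let $p_q$ be its infimum there. Discard the boxes in which
$(E\,\Delta\,\{y<0\})\cup N_1$ has Lebesgue measure greater than $\lambda^{n+10}$. The
remaining ones satisfy
\[
\sum_qp_q\lambda^d\ge(1-3n^2\lambda)I(u).
\]
In the original coordinates, these boxes lie in $B(0,4n)$ and their bases have side
$\lambda\sqrt T\in[\lambda s,\lambda]$. After rescaling, each of them satisfies the
hypotheses of Proposition \ref{prop:flat}, by \eqref{eq:small balls}, the inclusion
$N_{\lambda\sqrt T}\subset N_1$, and the induction hypothesis. So each has $\mu_0$-measure at
least $(1+\gamma^{5/2})(\lambda\sqrt T)^d$. Therefore
\[
\sqrt T\,G_T\mu_0(z)\ge(1+\gamma^{5/2})(1-3n^2\lambda)I(u)\ge I(u)\ge J(u).
\]
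Since $T\le1$, this gives \eqref{eq:goal}.

\medskip
\textbf{Case 2.} Otherwise $T=s^2$. By \eqref{eq:typical}, the set $B(z,ns)\setminus N_1$
meets both $E$ and its complement. Lemma \ref{lem:N}(b) gives
$N_s\cap B(z,ns)\subset N^\tau$, and so
\begin{equation}\label{eq:refreshed}
G_{s^2}\chi_{N_s}(z)\le2\eps^{12}.
\end{equation}
Together with \eqref{eq:small balls}, this shows that $(z,s^2)$ is admissible. Hence
\begin{equation}\label{eq:with error}
J(u)\le s\,G_{s^2}\mu_0(z)+\eps^4 .
\end{equation}

To absorb the error $\eps^4$, we continue the Brownian motion from $(z,s^2)$. The martingale
$u_t(Z_t)$ tends to $\chi_E(Z_0)\in\{0,1\}$. So with probability
$2\min\{u,1-u\}\ge2\eps^2$ it takes the value $1/2$; let $T'>0$ be the largest $t\le s^2$ at
which it does. We discard three events. First, $|Z_{T'}|>2n$ has probability at most
$e^{-n}$. Second, by \eqref{eq:refreshed}, the probability that (A1) fails at
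$(Z_{T'},T')$ is at most $2\eps^4$. Third, suppose that $|Z_{T'}|\le2n$ and (A2) fails. Then
with conditional probability at least $1/2$ we have $|Z_0-z_i|\le6nr_i$ for one of the balls
in \eqref{eq:small balls}. As $Z_0$ has density at most $s^{-n}$, the third event has
probability at most $2s^{-n}\sum_i(12nr_i)^n\le e^{-n}$.

Thus, with probability at least $\eps^2$, the induction hypothesis applies at
$(Z_{T'},T')$ and gives $G_{T'}\mu_0(Z_{T'})\ge(J(1/2)-\eps^4)/s\ge1/(3s)$. By optional
stopping, $s\,G_{s^2}\mu_0(z)\ge\eps^2/3$. Now \eqref{eq:with error} yields
\[
s^{\eps-1}J(u)\le s^\eps(1+3\eps^2)\,G_{s^2}\mu_0(z)\le G_{s^2}\mu_0(z),
\]
which is \eqref{eq:goal}.
\end{proof}

\section{Constructing a small strong boundary}\label{sec:example}

In this section we drop the standing assumptions. We suppose that $n\ge2$ satisfies
$12n^{-1/2}\log n\le1/2$, and put $\beta_0:=11n^{-1/2}\log n$. A \emph{polyhedron} is a
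finite union of closed axis-parallel cubes. We say that $z$ is \emph{$\eta$-pure} for a set
$F$ if $D(F,z,r)\notin[\beta_0,1-\beta_0]$ for some $r<\eta$. The $\eta$-pure points form an
open set containing $\R^n\setminus\partial F$. Purity is stable in the following sense: if
all points of a compact set are $\eta$-pure for $F$, then they are $\eta$-pure for every $F'$
with $|F\,\Delta\,F'|$ small enough.

\begin{lemma}\label{lem:shell}
There is a polyhedron $S\subset B(0,1)\cap\{y>0\}$ such that the origin and all points of $S$
are $2$-pure for $\{y\le0\}\cup S$.
\end{lemma}

\begin{proof}
Put $h:=n^{-1}\log n$ and $S_0:=\{1-h<|z|<1,\ y>10h\}$. The complement of
$\{y\le0\}\cup S_0$ has density at most $(1-h)^n+10h\sqrt n<\beta_0$ in $B(0,1)$. Choose a
polyhedron $S\subset S_0$ for which this density is still less than $\beta_0$.

Let $z\in S$, let $r:=\sqrt{50h}<1$, and let $V$ be uniformly distributed in $B(0,r)$. For a
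unit vector $\nu$ we have
\[
\mathbb P(V\cdot\nu<-10h)\le(1-100h^2/r^2)^{n/2}\le1/n .
\]
So with probability at least $1-2/n-2^{-n/2}$, the last coordinate of $V$ is at least $-10h$,
$V\cdot z\ge-10h$, and $|V|^2\ge25h$. In that case $z+V$ lies in $\{y>0\}$, and
\[
|z+V|^2\ge1-2h-20h+25h>1 .
\]
Hence $D(\{y\le0\}\cup S,z,r)\le2/n+2^{-n/2}<\beta_0$.
\end{proof}

\begin{lemma}\label{lem:removal}
Let $F$ be a polyhedron and let $\eta>0$. Then there is a polyhedron $F'\supset F$, contained
in the $\eta$-neighborhood of $F$, such that $|F'\setminus F|<\eta$ and the points that are
not $\eta$-pure for $F'$ form a set of $\Hn$-measure less than $\eta$.
\end{lemma}

\begin{proof}
We construct polyhedra $F=F_0\subset F_1\subset\cdots$ and relatively open sets
$\partial F=V_0\supset V_1\supset\cdots$ such that $F_i$ agrees with $F$ near each point of
$V_i$, and every point of the compact set $\partial F_i\setminus V_i$ is $\eta$-pure for $F_i$.

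Given $F_i$, choose finitely many disjoint balls $B(z_j,3s_j)$ with $z_j\in V_i$ and
$2s_j<\eta$ that cover half of the measure of $V_i$. We can require that in each ball,
$F_i=F$ is a half-space with boundary in $V_i$. In each ball add a copy of $S$, scaled by
$s_j$ and placed according to this half-space. This defines $F_{i+1}$.

By Lemma \ref{lem:shell}, the added points are $\eta$-pure for $F_{i+1}$, and so are the
points of $\overline B(z_j,c_ns_j)$ for some $c_n\in(0,1)$ depending only on $n$. Remove these
closed balls from $V_i$ to get $V_{i+1}$. The added volume is at most a constant times
$\max_js_j$, which we can make as small as we like. So by stability, the points of
$\partial F_i\setminus V_i$ remain pure. Since
\[
\Hn(V_{i+1})\le\big(1-\tfrac12(c_n/3)^{n-1}\big)\Hn(V_i),
\]
we can take $F'=F_i$ for large $i$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

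\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The sets $\Sigma_\beta E$ grow as $\beta$ decreases. So it suffices to prove the
implication for one value $\beta\ge n^{-C_0}$ in each dimension. The finitely many dimensions
$2\le n<n_0$ are covered by \cite[Theorem 1.1]{L} if $C_0$ is large enough. Let $n\ge n_0$,
and let $\beta$ be as in \eqref{eq:parameters}.

First suppose that $E$ is a bounded Borel set with $\Hn(\Sigma_\beta E)<\infty$. Given
$r_0>0$, cover the compact set $\mathcal K$ of \eqref{eq:K} by finitely many open balls of
radii $r_i<r_0$, in such a way that the associated measure satisfies
\[
\mu(\R^n)\le C(n)\big(\Hn(\Sigma_\beta E)+1\big).
\]
Let $\sqrt t:=n^4r_0$. Every pair $(z,t)$ is admissible, by Lemma \ref{lem:N}(a) and the
inclusion $N_{\sqrt t}\subset N^{r_0}$. Where $1/4\le u_t\le3/4$, we get from
\eqref{eq:halfspace}, Lemma \ref{lem:profile} and Proposition \ref{prop:main} that
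\[
\sqrt t\,|\nabla u_t|\le I(u_t)\le2\big(J(u_t)-\eps^4\big)\le2\sqrt t\,G_t\mu .
\]
Thus $v_t:=\min\{1,(2u_t-1/2)_+\}$ satisfies $\int|\nabla v_t|\le4\mu(\R^n)$. As $r_0\to0$, we
have $v_t\to\chi_E$ in $L^1(\R^n)$, and so $P(E,\R^n)<\infty$.

In the general case we may modify $E$ in a null set to make it Borel. For each ball
$B\Subset\Om$ we have $\Sigma_\beta(E\cap B)\subset(\Sigma_\beta E\cap\Om)\cup\partial B$, and
so $E\cap B$ has finite perimeter. Hence $E$ has locally finite perimeter in $\Om$, and
\eqref{eq:structure} gives $P(E,\Om)=\Hn(\Sigma_\beta E\cap\Om)<\infty$. The last assertion of
(i) follows, since the equality holds as soon as either side is finite.

(ii) Start with a cube $E_0$, and obtain $E_j$ from $E_{j-1}$ by Lemma \ref{lem:removal} with
some $\eta_j\le2^{-j}$. The set $E:=\bigcup_jE_j$ lies in a fixed closed ball $\overline B$.
At stage $j$, cover the points that are not $\eta_j$-pure for $E_j$ by an open set $U_j$ whose
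$(n-1)$-dimensional Hausdorff content is at most $C(n)2^{-j}$. By stability, we can choose the
later $\eta_i$ so small that all points of $\overline B\setminus U_j$ are $\eta_j$-pure for $E$.

Since $\beta>\beta_0$, each point of $\Sigma_\beta E$ belongs to $U_j$ for all large $j$.
Therefore $\Hn(\Sigma_\beta E)=0$. If $E$ had finite perimeter, then its perimeter would be
zero by \eqref{eq:structure}. This is impossible for a bounded set of positive measure.
\end{proof}

\end{document}
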